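# A short proof of the piecewise Schauder estimates for composite materials, with no loss of exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Xu proved piecewise higher regularity for parabolic systems with piecewise smooth coefficients, with constants independent of the distance between the interfaces. We give a short, self-contained proof. We differentiate in fixed coordinate directions, and absorb the resulting jumps because they are proportional to the slopes of the interfaces. The first-order estimate is proved by a blow-up argument. The proof also gives the optimal exponent: piecewise $C^{s+\alpha}$ coefficients and data and $C^{s+1+\alpha}$ interfaces give piecewise $C^{s+1+\alpha}$ solutions, for every integer $s\ge0$ and every $\alpha\in(0,1)$.

## 1. Introduction

### 1.1 The theorem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded domain, divided by interfaces into disjoint subdomains $\Omega_1,\dots,\Omega_M$. We consider

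$$u_t=\operatorname{div}(ADu-f)\qquad\text{in }\mathcal Q=(-T,0)\times\Omega. \tag{1.1}$$

Here $u$ takes values in $\mathbb R^n$, and $Du$ and $f$ are $n\times d$ matrices with columns $D_au$ and $f^a$. We write $(A\xi)^a=A^{ab}\xi^b$, summing over repeated indices $a,b\in\{1,\dots,d\}$. No symmetry is assumed, only

$$A\xi\cdot\xi\ge\nu|\xi|^2,\qquad |A\xi|\le\nu^{-1}|\xi|. \tag{1.2}$$

Fix $\alpha\in(0,1)$. For $z=(t,x)$ put $|z|=|t|^{1/2}+|x|$. On a space-time cylinder we use the usual parabolic Hölder norms, written recursively:

$$\|F\|_\alpha=\sup|F|+\sup_{z\ne\tilde z}\frac{|F(z)-F(\tilde z)|}{|z-\tilde z|^\alpha},\qquad 
\langle F\rangle=\sup_{x,\ 0<|t-\tilde t|\le1}\frac{|F(t,x)-F(\tilde t,x)|}{|t-\tilde t|^{(1+\alpha)/2}},$$

$$\|F\|_{k+\alpha}=\sup|F|+\|DF\|_{k-1+\alpha}+\|F_t\|_{k-2+\alpha}\quad(k\ge1),$$

with the convention $\|F_t\|_{\alpha-1}=\langle F\rangle$. Thus $\|\cdot\|_{k+\alpha}$ is the norm of $C^{(k+\alpha)/2,k+\alpha}$.

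Fix $\varepsilon\in(0,1)$ and let $\Omega^\varepsilon=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>\varepsilon\}$. We say that the interfaces are $C^{s+1+\alpha}$ with characteristic $(R,K)$, where $0<R\le\varepsilon$, if the following holds.

**(G)** For each $x_0\in\Omega^\varepsilon$, the set $B_R(x_0)\setminus\bigcup_q\Omega_q$ is the disjoint union of the zero sets of at most $M$ functions $\Phi_j$ on $B_R(x_0)$. They satisfy $|D\Phi_j|\ge1$ and $\|D\Phi_j\|_{s+\alpha}\le K$, and each $\Phi_j$ has constant sign on each $\Omega_q\cap B_R(x_0)$.

The configuration of Dong and Xu [DX3, §2.2] is the case $\Phi_j=x_d-h_j(x')$ with $h_1<\dots<h_m$. No lower bound on the distance between interfaces is assumed.

**Theorem 1.** *Let $s\ge0$ be an integer and $0<\alpha<1$. Assume (1.2), (G), and*

$$\max_q\|A\|_{s+\alpha;(-T,0)\times\Omega_q}\le K,\qquad \mathcal F:=\sum_q\|f\|_{s+\alpha;(-T,0)\times\Omega_q}<\infty .$$

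*Let $u$ be a weak solution of (1.1) with $u,Du\in L^1(\mathcal Q)$. Then on each cylinder $(-T+\varepsilon,0)\times(\Omega^\varepsilon\cap\Omega_q)$ the function $u$ is of class $C^{(s+1+\alpha)/2,s+1+\alpha}$ up to the boundary, and*

$$\|Du\|_{s+\alpha}+\|u_t\|_{s-1+\alpha}\le C\big(\|Du\|_{L^1(\mathcal Q)}+\mathcal F\big),\qquad \sup|u|\le C\big(\|u\|_{L^1(\mathcal Q)}+\mathcal F\big).$$

*The constant $C$ depends only on $n,d,M,s,\alpha,\nu,\varepsilon,R,K$.*

The elliptic theorem is the time-independent case.

The main theorem of Dong and Xu [DX3, Theorem 1.1] assumes coefficients and data of order $s+\delta$ with $\delta\in(1/2,1)$, interfaces of class $C^{s+1+\mu}$ with $\mu\in(0,1]$, and $u\in\mathcal H^1_p$ with $p>1$. It follows from Theorem 1 by taking $\alpha=\min\{1/2,\mu\}$. In fact Theorem 1 allows $\alpha=\min\{\delta,\mu\}$.

As printed, the estimate in [DX3] also bounds $\sup|u|$ by $\|Du\|_{L^1}+\mathcal F$. Constant solutions show that this one term needs a normalisation of $u$, which is why we state it separately.

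### 1.2 Previous results

For $C^{1+\mu}$ interfaces, piecewise Hölder estimates of $Du$ that are uniform in the distance were proved by Li and Vogelius [LV], with exponent up to $\mu/(d(1+\mu))$. Li and Nirenberg [LN] treated systems and reached $\mu/(2(1+\mu))$. Dong and Xu reached $\mu/(1+\mu)$ in [DX1] and treated parabolic systems in [DX2]. For planar scalar equations with $A$ symmetric and $\det A=1$, Mateu, Orobitg and Verdera [MOV] obtained every exponent below the optimal one.

Li and Vogelius asked whether higher derivatives obey uniform estimates. Circular inclusions in the plane were treated in [LV, DZ, DL]. I know of two proofs for general shapes:

- Dong and Xu [DX3] proved the parabolic theorem quoted above, with exponent at most $1/2$.
- Kim [K] proved the elliptic theorem, with exponent at most $1/4$.

Both proofs differentiate along vector fields tangent to all the interfaces at once. The derivatives of these fields blow up as the gaps close. The resulting singular terms must be cancelled by correctors before a top-order oscillation estimate can be proved. The proof in [DX3] also uses the first-order theorem of [DX2], $L^p$ theory for partially BMO coefficients, and weak type $(1,1)$ estimates.

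### 1.3 What is new

We use no tangent vector fields. At a small scale that does not depend on the gaps, the interfaces are graphs $x_d=h_j(x')$ with all $Dh_j$ small. For $i<d$, the ordinary derivative $D_iu$ jumps across the $j$-th graph by

$$[D_iu]_j=-D_ih_j\,[D_du]_j .$$

This jump is of top order, but it carries the small factor $D_ih_j$ and can be absorbed. One short induction step (§3) therefore reduces every order to $s=0$.

We also prove the case $s=0$ (§4), so no result on composites or transmission problems is quoted. The only PDE input is the existence of energy solutions and the energy inequality. To my knowledge, the optimal exponent in Theorem 1 is also new in this generality, even for $s=0$.

Several ideas are borrowed:

- Blow-up to a Liouville theorem is Simon's method [S].
- The use of tangential derivatives and normal flux as unknowns comes from the theory of laminates [CKV, LN, D].
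- Piecewise linear comparison functions appear in [LN, Z]. Ours bend along the true interfaces, which avoids the loss of exponent.
- Removing jumps by step functions appears in [DX3, K], and fractional time differences appear in [DX3].
- The duality argument for $L^1$ solutions follows Brezis [B].

## 2. The layered model

Write $x=(x',x_d)$, $\mathbb S=(-\infty,0]\times\mathbb R^d$, $Q_r(t,x)=(t-r^2,t]\times B_r(x)$ and $Q_r=Q_r(0)$. Let $S_rF(t,x)=F(r^2t,rx)$. The index $i$ always lies in $\{1,\dots,d-1\}$.

Let $h_1<\dots<h_m$ be functions on $\mathbb R^{d-1}$, with $m\ge0$. Their graphs cut $\mathbb S$ into $m+1$ *layers*. Put

$$\chi_j=\mathbf 1_{\{x_d>h_j(x')\}},\qquad N_j=(-Dh_j,1).$$

For $k\ge0$, let $X^{k+\alpha}$ be the space of functions whose norm $\|\cdot\|_{k+\alpha}$, now maximised over the layers, is finite. Let $X^{\alpha-1}$ consist of the distributions $g=\phi_t$ with $\phi$ locally bounded and $\|g\|_{\alpha-1}=\langle\phi\rangle<\infty$. Note that $\|g\|_{\alpha-1}\le\sup|g|$.

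For piecewise functions, $D_a$ denotes the derivative inside the layers, while $\partial_a$ and $\operatorname{div}$ are distributional. Through §5 we assume

$$\|Dh_j\|_{s+\alpha}\le\kappa\le1,\qquad \|A\|_{s+\alpha}\le K,\qquad\text{and (1.2) holds on }\mathbb S. \tag{H}$$

Constants $C$ depend only on $n,d,m,s,\alpha,\nu,K$ unless stated otherwise.

**Calculus in thin layers.** Two points $x,y$ of a layer are joined within it by a path of length at most $4|x-y|$. Indeed, follow the graph of $\theta h_j+(1-\theta)h_{j+1}$ through $x$ over the segment $[x',y']$, and then move vertically. In an outer layer use a vertical translate of the boundary. Hence the usual inequalities hold uniformly in the thickness:

$$\|F\|_{k-1+\alpha}\le C\|F\|_{k+\alpha},\qquad \|FG\|_{k+\alpha}\le C\|F\|_{k+\alpha}\|G\|_{k+\alpha},\qquad \|(A^{dd})^{-1}\|_{s+\alpha}\le C .$$

Let $[F]_j(t,x')$ be the upper trace minus the lower trace of $F$ on the $j$-th graph. The chain rule gives $D_i[F]_j=[D_iF]_j+D_ih_j[D_dF]_j$ and $\partial_t[F]_j=[F_t]_j$. By induction,

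$$\|[F]_j\|_{k+\alpha}\le C\|F\|_{k+\alpha}\qquad(0\le k\le s+1). \tag{2.1}$$

The function $F^c=F-\sum_j\chi_j[F]_j$ has no jumps. Using the same paths, with the vertical part now crossing at most $m$ graphs, we get

$$|F^c(z)-F^c(\tilde z)|\le C\|F\|_\alpha|z-\tilde z|^\alpha\qquad\text{for all }z,\tilde z\in\mathbb S. \tag{2.2}$$

For $F\in X^{1+\alpha}$, integration by parts in each layer gives

$$\partial_aF=D_aF+\sum_j[F]_jN_j^a\,\partial_d\chi_j . \tag{2.3}$$

**Regular solutions.** Call $u$ *regular* (of order $s$) if it is continuous and belongs to $X^{s+1+\alpha}$. We consider regular solutions of

$$u_t=\operatorname{div}\sigma+g\ \text{ in }\mathbb S,\qquad \sigma=ADu-f,\qquad f\in X^{s+\alpha},\quad g\in X^{s-1+\alpha}. \tag{2.4}$$

They satisfy the transmission conditions

$$[Du]_j=[D_du]_j\otimes N_j,\qquad [\sigma]_jN_j=0. \tag{2.5}$$

The first is obtained by differentiating $[u]_j=0$. For the second, write $g=\phi_t$ and test (2.4) with $\varphi(t,x')\eta((x_d-h_j)/\rho)$, where $\eta\in C_c^\infty(\mathbb R)$ and $\eta(0)=1$. Then let $\rho\to0$.

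Put $\|u\|_*=\sup_{z\in\mathbb S}\|u\|_{L^1(Q_1(z))}$.

**Proposition 2.** *There is $\kappa_s>0$, depending only on $n,d,m,s,\alpha,\nu,K$, such that if (H) holds with $\kappa\le\kappa_s$, then every regular solution of (2.4) satisfies*

$$\|u\|_{s+1+\alpha}\le C\Lambda,\qquad \Lambda:=\|u\|_*+\|f\|_{s+\alpha}+\|g\|_{s-1+\alpha}.$$

We prove this by induction on $s$, giving the induction step first.

## 3. The induction step

Let $s\ge1$ and assume Proposition 2 at all lower orders. For small $\kappa$ we then already have $\|u\|_{s+\alpha}\le C\Lambda$. Put $Y=\|u\|_{s+1+\alpha}$, which is finite.

### Horizontal derivatives

Fix $i<d$ and define

$$JF=\sum_j\chi_j\,D_ih_j\,[F]_j .$$

By (2.1) and (2.3),

$$\|JF\|_{s+\alpha}\le C\kappa\|F\|_{s+\alpha},\qquad \partial_iF=D_iF-\partial_d(JF).$$

By (2.5), $[J\sigma]_jN_j=0$. So (2.3) shows that $\operatorname{div}J\sigma=D_a(J\sigma^a)$, with no interface term. Applying $\partial_i$ to (2.4) gives

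$$(D_iu)_t=\operatorname{div}(D_i\sigma)-\partial_d\big(D_a(J\sigma^a)\big)+\partial_ig .$$

Let $\psi=J(D_du)$. By (2.5), the function $v=D_iu+\psi$ is continuous, so it is regular of order $s-1$. It solves $v_t=\operatorname{div}(ADv-\tilde f)+\psi_t$, where

$$\tilde f=D_if-(D_iA)Du-g\otimes e_i+AD\psi+D_a(J\sigma^a)\otimes e_d .$$

The first three terms have norm at most $C\Lambda$ in $X^{s-1+\alpha}$. The last two contain $J$, and have norm at most $C\kappa(Y+\Lambda)$. Also

$$\|\psi_t\|_{s-2+\alpha}\le\|\psi\|_{s+\alpha}\le C\kappa Y,\qquad \|v\|_*\le C\sup|Du|\le C\Lambda .$$

The estimate of order $s-1$, applied to $v$, yields

$$\|D_iu\|_{s+\alpha}\le C\Lambda+C\kappa Y. \tag{3.1}$$

### Time derivatives

We claim that

$$\|u_t\|_{s-1+\alpha}+\|(Du)_t\|_{s-2+\alpha}\le C\Lambda. \tag{3.2}$$

If $s\ge2$, then $u_t$ is regular of order $s-2$ and $\sup|u_t|\le C\Lambda$. It solves (2.4) with data $f_t-A_tDu$ and $g_t$. The estimate of order $s-2$ gives (3.2).

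If $s=1$, we use the differences $\delta_\tau F=F(t,x)-F(t-\tau,x)$, $0<\tau\le1$. They satisfy

$$\|\delta_\tau F\|_\alpha\le C\tau^{1/2}\|F\|_{1+\alpha},\qquad \|\delta_\tau g\|_{\alpha-1}\le\tau^{1/2}\|g\|_\alpha .$$

To check this, let the norms on the right equal $1$. Then $|\delta_\tau F|\le\tau^{(1+\alpha)/2}$. Between two points of a layer at distance $\rho$, the function $\delta_\tau F$ changes by at most

$$C\min\{\tau^{(1+\alpha)/2},\ \tau^{\alpha/2}\rho+\rho^{1+\alpha}\}\le C\tau^{1/2}\rho^\alpha .$$

Also $\delta_\tau g=\phi_t$ with $\phi=\int_{t-\tau}^tg$. Over a time $\rho^2$, the function $\phi$ changes by at most $\min\{\tau\rho^\alpha,\tau^{\alpha/2}\rho^2\}\le\tau^{1/2}\rho^{1+\alpha}$.

Now $\delta_\tau u$ solves (2.4) with data $\delta_\tau f-(\delta_\tau A)Du(t-\tau,x)$ and $\delta_\tau g$, and $|\delta_\tau u|\le C\Lambda\tau^{1/2}$. The estimate of order $0$ gives

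$$\|\delta_\tau u\|_{1+\alpha}\le C\Lambda\tau^{1/2}. \tag{3.3}$$

In particular, $|\delta_\tau^2Du|\le C\Lambda\tau^{(1+\alpha)/2}$ and $|\delta_\tau^2u|\le C\Lambda\tau^{1+\alpha/2}$.

We use the identity $2\delta_\tau=\delta_{2\tau}+\delta_\tau^2$ twice. Apply it to $Du$ for $\tau\le1/2$, and use $|Du|\le C\Lambda$ for $\tau>1/2$. This gives

$$\langle Du\rangle\le2^{(\alpha-1)/2}\langle Du\rangle+C\Lambda,$$

so $\langle Du\rangle\le C\Lambda$. Next apply it to $u$ with steps $\tau/2,\tau/4,\dots$, divide by twice the step, and sum. This gives

$$|u_t-\tau^{-1}\delta_\tau u|\le C\Lambda\tau^{\alpha/2}.$$

For two points $z,\tilde z$ of a layer at distance $\rho\le1$, take $\tau=\rho^2$. By (3.3) and $|D\delta_\tau u|\le C\Lambda\rho^{1+\alpha}$,

$$|u_t(z)-u_t(\tilde z)|\le C\Lambda\rho^\alpha+C\rho^{-2}\big(\rho\sup|D\delta_\tau u|+\rho^{1+\alpha}\langle\delta_\tau u\rangle\big)\le C\Lambda\rho^\alpha .$$

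The choice $\tau=1$ bounds $\sup|u_t|$. This proves (3.2).

### The remaining derivative

Inside each layer the equation reads

$$A^{dd}D_d^2u=u_t-g+D_af^a-(D_aA^{ab})D_bu-\sum_{(a,b)\ne(d,d)}A^{ab}D_aD_bu .$$

So (3.1) and (3.2) give $\|D_d^2u\|_{s-1+\alpha}\le C\Lambda+C\kappa Y$. Every term in the definition of $Y$ is now estimated, and $Y\le C\Lambda+C\kappa Y$. Choosing $\kappa_s$ with $C\kappa_s\le1/2$ completes the induction step. ∎

## 4. The case $s=0$

**Lemma 3 (Liouville theorem).** *Let $\bar A(x_d)$ be measurable and satisfy (1.2), and let $\bar E(x_d)$ be bounded and measurable. Suppose that $w_t=\operatorname{div}(\bar ADw+\bar E)$ in $\mathbb S$, with*

$$|w|\le C(1+|z|)^{1+\alpha},\qquad |Dw|\le C(1+|z|)^\alpha .$$

*Then $w=w_0(x_d)+bx'$ for a constant matrix $b$.*

*Proof.* We may mollify in $(t,x')$, using earlier times only, since the conclusion passes to limits. Then every derivative $v$ of $w$ of positive order in $(t,x')$ solves $v_t=\operatorname{div}(\bar ADv)$, and $v$ and $Dv$ grow at most polynomially.

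Write $|v|_r=\|v\|_{L^2(Q_r)}$, and let $\zeta$ be a cutoff between $Q_r$ and $Q_{2r}$. Testing with $\zeta^2v$ gives Caccioppoli's inequality $|Dv|_r\le Cr^{-1}|v|_{2r}$. Testing with $\zeta^2v_t$, and then using Caccioppoli's inequality for $v$ and $v_t$, gives

$$|v_t|_r^2\le C|Dv|_{2r}\big(|Dv_t|_{2r}+r^{-1}|v_t|_{2r}\big)\le Cr^{-2}|v|_{4r}|v_t|_{4r}.$$

Let $\gamma(v)=\limsup_{r\to\infty}\log|v|_r/\log r$. This number is finite and nonnegative unless $v=0$. The two inequalities give $\gamma(D_iv)\le\gamma(v)-1$ and $\gamma(v_t)\le\gamma(v)-2$. Hence all $(t,x')$-derivatives of sufficiently high order vanish.

So $w$ is a polynomial in $(t,x')$ with coefficients depending on $x_d$. Since $\alpha<1$, the bound on $w$ leaves only $w=w_0(x_d)+b(x_d)x'$. The bound on $D_dw$ then forces $b$ to be constant. ∎

*Proof of Proposition 2 for $s=0$.* Suppose it fails. Then there is a sequence of configurations and regular solutions, whose index we suppress, with $g=\phi_t$ and

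$$\|u\|_{1+\alpha}=1,\qquad \kappa+\|u\|_*+\|f\|_\alpha+\langle\phi\rangle\to0 .$$

The functions $u$ are uniformly equicontinuous, so $\sup|u|\to0$.

**Step 1: unknowns with small jumps.** Let $U=(D_{x'}u,\sigma^d)$. By (2.5),

$$[D_iu]_j=-D_ih_j[D_du]_j,\qquad [\sigma^d]_j=\sum_iD_ih_j[\sigma^i]_j .$$

Hence $\|U-U^c\|_\alpha\le C\kappa$. By (2.2), the functions $U^c$ are uniformly Hölder continuous on all of $\mathbb S$. Since $D_du=(A^{dd})^{-1}(\sigma^d+f^d-\sum_iA^{di}D_iu)$, we have

$$\|Du-PU^c\|_\alpha\to0, \tag{4.1}$$

where $\|P\|_\alpha\le C$ and $P$ is block triangular with diagonal blocks $I$ and $(A^{dd})^{-1}$.

These diagonal blocks are uniformly positive definite, so every average of $P$ has a uniformly bounded inverse. The average of $Du(t,\cdot)$ over $B_\rho(x)$ has size at most $C\rho^{-1}\sup|u|$. Averaging (4.1) over this ball therefore gives

$$|U^c(t,x)|\le C\rho^\alpha+C\rho^{-1}\sup|u|+o(1).$$

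As $\rho$ is arbitrary, $\sup|U^c|\to0$, and hence $\sup|Du|\to0$.

**Step 2: the scale of the blow-up.** By (4.1), $1\le C\|U^c\|_\alpha+\langle u\rangle+o(1)$. So there are a fixed $c>0$ and points $z_0\ne z_1$, with $t_1\le t_0$ and $r=|z_1-z_0|$, such that

$$|U^c(z_1)-U^c(z_0)|\ge cr^\alpha,\qquad\text{or}\qquad x_1=x_0\ \text{ and }\ |u(z_1)-u(z_0)|\ge cr^{1+\alpha}. \tag{4.2}$$

Since $u$ and $U^c$ tend to zero uniformly, $r\to0$. Translate $z_0$ to the origin and discard later times.

**Step 3: freezing the jumps.** Put $p_j=(x_d-h_j(x'))_+$ and $W_{ij}=e_i+(D_ih_j)e_d$. Then $Dp_j=\chi_jN_j$, and the field $\chi_jW_{ij}=(\partial_dp_j)e_i-(\partial_ip_j)e_d$ is divergence free. Define

$$\ell(x)=\ell_0+(Du)^c(0)\,x+\sum_j[D_du]_j(0)\,p_j,\qquad \Sigma(x)=\sigma^c(0)+\sum_{i,j}\chi_j[\sigma^i]_j(0)\otimes W_{ij},$$

with the constant $\ell_0$ chosen so that $\ell(0)=u(0)$. Thus $\ell$ is Lipschitz and $\operatorname{div}\Sigma=0$.

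By (2.5), $[\sigma]_j=\sum_i[\sigma^i]_j\otimes W_{ij}$, and

$$D(u-\ell)=(Du)^c-(Du)^c(0)+\sum_j\chi_j\big([D_du]_j-[D_du]_j(0)\big)\otimes N_j,$$

$$\sigma-\Sigma=\sigma^c-\sigma^c(0)+\sum_{i,j}\chi_j\big([\sigma^i]_j-[\sigma^i]_j(0)\big)\otimes W_{ij}.$$

By (2.1) and (2.2), both expressions are bounded by $C|z|^\alpha$. The horizontal components of $N_j$ and the vertical component of $W_{ij}$ are $O(\kappa)$. Therefore

$$\big(D_{x'}(u-\ell),\ \sigma^d-\Sigma^d\big)=U^c-U^c(0)+O(\kappa|z|^\alpha). \tag{4.3}$$

Finally, write $\sigma-\Sigma=AD(u-\ell)+E$, so that $|E|\le C|z|^\alpha$. Since $E=AD\ell-f-\Sigma$, Step 1 also gives

$$\|E\|_\alpha\le C(\sup|Du|+\|f\|_\alpha)\to0 .$$

**Step 4: the limit.** Set

$$w=r^{-1-\alpha}S_r(u-\ell),\quad V=r^{-\alpha}S_r\big(U^c-U^c(0)\big),\quad A_r=S_rA,\quad E_r=r^{-\alpha}S_rE .$$

The function $\omega=r^{-1-\alpha}S_r(\phi-\phi(0,\cdot))$ tends to $0$ locally uniformly, and

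$$(w-\omega)_t=\operatorname{div}(A_rDw+E_r).$$

We have $w(0)=0$ and $|Dw|\le C|z|^\alpha$, and $w$ is uniformly $(1+\alpha)/2$-Hölder in $t$. Hence $|w|\le C|z|^{1+\alpha}$. Also $V(0)=0$, and $V$ is uniformly $\alpha$-Hölder. Along a subsequence, $w\to\bar w$ and $V\to\bar V$ locally uniformly, and $Dw\rightharpoonup D\bar w$ in $L^2_{\rm loc}$.

The rescaled graphs have slopes at most $\kappa\to0$. Along a further subsequence they converge locally uniformly to horizontal planes, which may coincide or lie at infinity. The functions $A_r$ and $E_r$ are locally uniformly bounded, and their Hölder seminorms on each layer tend to $0$. So we may assume that they converge to constants in each open slab cut out by these planes.

Call the limits $\bar A(x_d)$ and $\bar E(x_d)$. By dominated convergence, the convergence is strong in $L^2_{\rm loc}$. Passing to the limit in the equation and in (4.3), we obtain

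$$\bar w_t=\operatorname{div}\bar\sigma,\qquad \bar\sigma=\bar AD\bar w+\bar E,\qquad \bar V=(D_{x'}\bar w,\bar\sigma^d).$$

By Lemma 3, $\bar w=w_0(x_d)+bx'$. Then $\bar\sigma$ depends only on $x_d$, and the equation says that $\bar\sigma^d$ is constant. Thus $\bar V$ is constant and $\bar w$ is independent of $t$. The rescaled points $z_1$ lie in the compact set $\{|z|=1\}$, so this contradicts both alternatives in (4.2). ∎

## 5. Local estimates and weak solutions

What remains is localisation and approximation. If $u$ solves (1.1) near the support of a cutoff $\zeta$, then $\zeta u$ solves the equation in (2.4) with data

$$f_\zeta=\zeta f+A(u\otimes D\zeta),\qquad g_\zeta=\zeta_tu-(ADu-f)D\zeta. \tag{5.1}$$

Cutoffs need not vanish at $t=0$. We call $u$ *regular on a set* if it agrees there with a regular function.

**Lemma 4.** *Assume (H) with $\kappa\le\kappa_s$, and let $f\in X^{s+\alpha}$. If $u$ is regular on $Q_2$ and solves (1.1) there, then on the intersection of $Q_1$ with each layer,*

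$$\|u\|_{s+1+\alpha}\le C\Lambda_0,\qquad \Lambda_0:=\|u\|_{L^1(Q_2)}+\|f\|_{s+\alpha}.$$

*Proof.* For $l\ge0$ let $r_l=2-2^{-l}$ and $\rho_l=\theta2^{-l}$, with $\theta\in(0,1)$ to be chosen. Take standard cutoffs $\zeta_l$, equal to $1$ on $Q_{r_l}$ and supported in $Q_{r_{l+1}}$. The derivatives of $S_{\rho_l}\zeta_l$ of orders $1,\dots,s+3$ are $O(\theta)$, uniformly in $l$. Let

$$Y_l=\|S_{\rho_l}(\zeta_lu)\|_{s+1+\alpha},$$

computed on the dilated layers. This sequence is bounded, because $u$ is regular on $Q_2$.

The dilation preserves (H). Apply Proposition 2 and (5.1) in the dilated variables. Each term of (5.1) that contains $u$ also contains a derivative of the cutoff, and in such terms $u$ may be replaced by $\zeta_{l+1}u$. Since $\rho_l=2\rho_{l+1}$, we get

$$Y_l\le C_0\theta\,Y_{l+1}+C\rho_l^{-d-2}\Lambda_0,$$

with $C_0$ independent of $\theta$ and $l$. Choose $\theta$ so that $C_0\theta\le2^{-d-3}$, and iterate. This gives $Y_0\le C\Lambda_0\sum_l2^{-l}$. ∎

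We also need the Poincaré inequality for solutions of (1.1). For $p,r\in\{1,2\}$ there is a constant vector $c$ with

$$\|u-c\|_{L^p(Q_r)}\le C\big(\|Du\|_{L^p(Q_r)}+\sup|f|\big). \tag{5.2}$$

To prove it, let $\bar u(t)=\int u\eta\,dx$, where $\eta\in C_c^\infty(B_r)$ has integral $1$. The spatial Poincaré inequality controls $u-\bar u(t)$. The identity $\bar u'=-\int(ADu-f)D\eta\,dx$ controls the oscillation of $\bar u$.

**Lemma 5.** *Assume (H) and $f\in X^{s+\alpha}$. A weak solution of (1.1) in a relatively open subset of $\mathbb S$, with $u,Du\in L^1$, is regular near each point of that subset.*

*Proof.* The statement is qualitative, so constants in this proof may depend on the gaps. Near the given point there is at most one interface. The map $x\mapsto(x',x_d-h_j(x'))$ flattens it. This map has Jacobian $1$, so it preserves the form of (1.1). It also preserves ellipticity and the regularity classes involved.

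Translate and dilate, and replace $A,f$ by $\eta A+(1-\eta)I$ and $\eta f$ for a suitable cutoff $\eta$. We may then assume that $m=1$ and $h_1=0$, that $u$ solves (1.1) in $Q_3$, and that $Q_1$ is a neighbourhood of the given point. Now $\kappa=0$, so Lemma 4 applies whatever the new $\nu$ and $K$ are. Fix a cutoff $\zeta$, supported in $Q_3$ and equal to $1$ near $\overline{Q_2}$, and put $v=\zeta u$.

*Case 1: $u,Du\in L^2$.* Mollify $A,f,f_\zeta,g_\zeta$ at scale $\rho$ separately on each side of $\{x_d=0\}$, using only earlier times and points on the same side. This preserves (1.2) and does not increase the $X^{s+\alpha}$ norms of $A$ and $f$. Also $A^\rho\to A$ uniformly.

Let $v^\rho$ be the energy solution of (2.4), with coefficients $A^\rho$ and data $f_\zeta^\rho,g_\zeta^\rho$, that vanishes for $t\le-9$. The energy inequality gives $v^\rho\to v$ in $L^2$.

Difference quotients in $(t,x')$ and the energy inequality show that all $(t,x')$-derivatives of $v^\rho$ and $Dv^\rho$ lie in $L^2$. Solving the equation for $D_d^2v^\rho$ and differentiating, we find that all derivatives of $v^\rho$ lie in $L^2$ on each side. By Sobolev embedding, $v^\rho$ is regular.

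For small $\rho$, the function $v^\rho$ solves (1.1) in $Q_2$ with coefficients $A^\rho$ and data $f^\rho$. Lemma 4 bounds its norm on $Q_1$ uniformly in $\rho$. By the Arzelà–Ascoli theorem, $u$ is regular near each point of $Q_1$.

*Case 2: $u,Du\in L^1$.* By (5.2), and by Case 1 on smaller cylinders, it suffices to show that $Du\in L^2(Q_1)$. Let $H$ be smooth and compactly supported in the interior of $Q_1$. Let $\Psi$ be the energy solution of the adjoint problem

$$-\Psi_t=\operatorname{div}(A^*D\Psi-H)\ \text{ in }(-10,0)\times\mathbb R^d,\qquad \Psi(0,\cdot)=0 .$$

Then $\|\Psi\|_{L^2}+\|D\Psi\|_{L^2}\le C\|H\|_{L^2}$, and $\Psi$ vanishes near $t=0$. For $t>0$, extend $\Psi$ by zero and $A$ by $A(0,\cdot)$.

Reverse time, and apply Case 1 and Lemma 4 with $s=0$ on small cylinders. They show that $\Psi$ and $D\Psi$ are bounded on $Q_3$. Since $H=0$ outside $Q_1$, they also give

$$|\Psi|+|D\Psi|\le C\|H\|_{L^2}\qquad\text{on }Q_3\setminus Q_2 .$$

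Test the equation of $v$ with $\Psi$, and that of $\Psi$ with $v$. To justify this, first mollify both test functions in time with the same even kernel. The time-derivative terms then cancel, and the other terms converge as $L^1$–$L^\infty$ pairings. We obtain

$$\int H\cdot Du=\int\big(f_\zeta\cdot D\Psi+g_\zeta\cdot\Psi\big).$$

On $Q_2$, the function $f_\zeta=f$ is bounded and $g_\zeta=0$. On $Q_3\setminus Q_2$ both are integrable. So the right side is at most $C_u\|H\|_{L^2}$ in absolute value, with $C_u$ independent of $H$. Hence $Du\in L^2(Q_1)$. ∎

## 6. Proof of Theorem 1

Fix a point of $(-T+\varepsilon,0]\times\Omega^\varepsilon$ and translate it to the origin. We work at a small scale $r$, to be chosen in terms of the quantities listed in the theorem. Keep only those functions $\Phi_j$ from (G) that vanish somewhere in $B_{5r}$. Normalise them so that $n_j=D\Phi_j(0)$ is a unit vector.

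**Nearby interfaces are almost parallel.** With $\rho=\sqrt r$ we have

$$|\Phi_j(x)-n_j\cdot x|\le C\rho^{1+\alpha}\qquad\text{for }|x|\le\rho .$$

Suppose that $n_j$ and $n_k$ make an angle $\vartheta$ with $\sin\vartheta>0$. On the plane they span, the map $Lx=(n_j\cdot x,n_k\cdot x)$ has an inverse of norm at most $C/\sin\vartheta$. On the closed disc of radius $\rho$ in that plane, the map

$$x\mapsto x-L^{-1}\big(\Phi_j(x),\Phi_k(x)\big)$$

is therefore bounded by $C\rho^{1+\alpha}/\sin\vartheta$. It has no fixed point, since the zero sets are disjoint. By Brouwer's theorem it cannot map the disc into itself. Hence $\sin\vartheta\le Cr^{\alpha/2}$.

**Reduction to the layered model.** Rotate, change the signs of the $\Phi_j$ as needed, and dilate $B_r$ to $B_1$. The functions $r^{-1}\Phi_j(rx)$ then have gradients within $Cr^{\alpha/2}$ of $e_d$ in $C^{s+\alpha}(B_{10})$. By the implicit function theorem, their zero sets in $\{|x'|<5,\ |x_d|<6\}$ are graphs of functions $h_j$ with $\|Dh_j\|_{s+\alpha}\le Cr^{\alpha/2}$. The graphs are disjoint, so we may number them in increasing order.

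Extend them to $\mathbb R^{d-1}$ as $\eta h_j+(1-\eta)h_j(0)$, where $\eta$ is a cutoff equal to $1$ for $|x'|\le4$ and supported in $\{|x'|<5\}$. This preserves the order, and preserves the bound up to a constant.

Next replace the dilated $A,f$ by $\zeta A+(1-\zeta)I$ and $\zeta f$, where $\zeta$ is a cutoff equal to $1$ on $Q_3$ and supported in $Q_{7/2}$. Near the support of $\zeta$, two points of one layer at distance less than $1/20$ are joined by a path of §2 that stays in $B_4$. So they lie in the same subdomain. It follows that $\|A\|_{s+\alpha}\le C$ and $\|f\|_{s+\alpha}\le C\mathcal F$, with $C$ independent of $r$.

Thus (H) holds with $m\le M$ and $\kappa=Cr^{\alpha/2}$. Fix $r$ so small that the preceding steps apply, that $16r^2<\varepsilon$, and that $\kappa\le\kappa_s$ for every $m\le M$. This choice does not involve the gaps.

**Conclusion.** By Lemma 5 and a partition of unity, the dilated $u$ is regular on $Q_2$. Apply Lemma 4 to $u$, and also to $u-c$ with $c$ from (5.2). After scaling back, we obtain both estimates of the theorem on the intersection of $Q_r$ with each layer.

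By the sign condition in (G), each $\Omega_q\cap B_r$ lies in a single layer. Since the centre was arbitrary, we have bounded all the suprema in the theorem, and all Hölder quotients for pairs of points at distance less than $r$. For more distant pairs, the $\alpha$-Hölder quotients are controlled by the suprema. The seminorms $\langle\cdot\rangle$ are controlled by dividing the time interval into steps shorter than $r^2$. ∎

**Remark 1 (sharpness).** The exponent cannot be improved. If $A=I$, any time-independent $u\in C^{s+1+\alpha}$ solves (1.1) with $f=Du$. Moreover, (2.5) shows that $Dh_j$ is as smooth as the traces of $Du$ wherever $[D_du]_j\ne0$. So the assumption on the interfaces is needed too.

**Remark 2 (elasticity).** As in [LN, DX3], the first inequality in (1.2) may be replaced by $\int AD\varphi\cdot D\varphi\ge\nu\int|D\varphi|^2$ for all $\varphi\in H^1_0(\Omega)$ and all $t$. In (H) one then assumes Gårding's inequality

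$$\int AD\varphi\cdot D\varphi\ge\nu\int|D\varphi|^2-K\int|\varphi|^2 .$$

This implies the positivity of $A^{dd}$ and the energy estimates, which are all that we used. Its lower-order term disappears in the blow-up limit. With new constants, it survives flattening, uniform approximation of $A$, and cutting off $A$ with the square of a smooth cutoff.
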